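\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\abs}[2]{\lambda {#1}\,.\,{#2}}
\newcommand{\all}[2]{\forall {#1}.\,{#2}}
\newcommand{\beq}{=_\beta}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CA}[1]{{#1}\mbox{-}\mathsf{CA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\zero}{\mathsf{z}}
\newcommand{\nxt}{\mathsf{s}}
\newcommand{\iter}{\mathsf{i}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\wrap}{\mathsf{put}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title{The Finite-Rank Fragments of Second-Order Lambda Calculus}
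\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\allowdisplaybreaks

\begin{abstract}
  The expressive power of second-order lambda calculus (System $F$) with
  types of bounded rank is determined for all ranks from three on. For
  every $n\geq1$, the functions representable at rank $n+2$ are exactly
  the provably recursive functions of $\CA{\Pi^1_n}$, so the rank
  hierarchy is strict. In contrast, a constant bound on the level at
  which an instantiated type variable may occur leaves the full strength
  of System $F$.
\end{abstract}

\section{Introduction and Related Work}

A basic question about a typed lambda calculus is which numerical
functions it can represent. For the second-order lambda calculus, System
$F$ \cite{gir72,rey74}, the answer is Girard's theorem: they are the
provably recursive functions of second-order arithmetic. Since this
system is both very strong and undecidable, much attention has gone to
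its fragments.

The standard measure of how much polymorphism a program uses is the
\emph{rank} of its types, introduced by Leivant \cite{leiv83}. It counts
how often a quantifier is nested to the left of an arrow, and every
typing derivation lies in the fragment of some finite rank. Typability
in these fragments is well understood. At rank two it is equivalent to
typability in ML \cite{kt92}, and from rank three on it is undecidable
\cite{kw94}. The expressive power of finite ranks has been studied for
intersection types \cite{kmtw99}, but for System $F$ it has, to our
knowledge, not been determined at any rank above two.

Exact results are known for other restrictions. Leivant \cite{leiv91}
showed that finitely stratified quantification yields the fourth
Grzegorczyk class. Altenkirch and Coquand \cite{ac01} obtained the
strength of Peano arithmetic from types without parameters, and Aehlig
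\cite{aeh08} extended this to the theories of finitely iterated
inductive definitions. The union of these theories has the same provably
recursive functions as $\CA{\Pi^1_1}$ \cite{bfps81}. Beyond this
strength, the closest result is one about sequent calculi: cut
elimination for second-order logic with instantiation by $\Pi^1_n$
formulas is equivalent to the $1$-consistency of $\CA{\Pi^1_n}$; see
Arai \cite{arai18} and the discussion by Terui \cite{terui}. There only
the instantiating formulas are restricted, whereas a bound on the rank
restricts every type of a derivation.

Here we show that rank $n+2$ represents exactly the provably recursive
functions of $\CA{\Pi^1_n}$, for every $n\geq1$. Thus rank three is
already as strong as the whole parameter-free hierarchy, and each
further rank adds one set quantifier to the comprehension scheme.

Two obstacles have to be overcome. Girard's translation of proofs into
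terms substitutes formulas for set variables, which raises the rank by
an amount that depends on the proof. We avoid this by hiding each
comprehension formula, and also the type of numbers, behind an abstract
type in the sense of Mitchell and Plotkin \cite{mp88}. The cost is then
always two ranks. Conversely, a derivation of rank $n+2$ may instantiate
variables by types of rank $n+1$ or $n+2$. We show that these
instantiations need only arithmetical comprehension, which is a semantic
relative of Ferreira's instantiation overflow \cite{fer06}. The
remaining tools are known: Krivine's classical realizability
\cite{kri09}, Friedman's way of extracting witnesses \cite{fri78}, and
Girard's interpretation of types as sets of terms.

A different stratification of System $F$ was introduced by Giannini and
Ronchi Della Rocca \cite{grdr94}, who give a type inference algorithm
for each of its stages. It bounds the level at which an instantiated
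variable occurs in the body of its quantifier. Our construction shows
that this hierarchy collapses in expressive power, since one fixed level
represents all functions of System $F$. We do not describe the sets of
\emph{terms} typable at each level, which is Problem~14 of \cite{tlca}.

\section{Definitions}

We use the language of second-order arithmetic with symbols for all
primitive recursive functions. Let $e$ range over number terms, and
$P,Q,R$ over Boolean combinations of equations between number terms.
Formulas are given by the grammar
\[ A,B ::= [P] \mid e\in X \mid A\to B \mid \forall x\,A \mid \forall X\,A\;. \]
The formula $[P]$ means the same as $P$; the brackets indicate that it
is treated as an atom. We put $\bot:=[0=1]$ and $\neg A:=A\to\bot$, and
define the other connectives classically. A formula without set
quantifiers is \emph{arithmetical}. The $\Pi^1_n$ formulas are written
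as $\forall X_1\neg\forall X_2\cdots\neg\forall X_n\,A$ with $A$
arithmetical.

For a class $\K$ of formulas, $\CA{\K}$ is the classical two-sorted
theory consisting of the usual quantifier-free axioms of arithmetic, the
defining equations of the function symbols, the induction axiom for
sets, and comprehension
\[ \exists X\,\forall x\,(x\in X\leftrightarrow A)
   \qquad (A\in\K,\ X\text{ not free in }A), \]
where $A$ may contain parameters of both sorts. If $\K$ consists of the
arithmetical formulas, this is $\ACA$. Our reference for these theories
is Simpson \cite{sim09}.

A function $f\colon\N^p\to\N$ is \emph{provably recursive} in a theory
if its graph is defined by a $\Sigma^0_1$ formula that the theory proves
total. For theories containing $\ACA$ this is equivalent to the
existence of primitive recursive $g$ and $u$ such that the theory proves
$\forall\vec x\,\exists y\;g(\vec x,y)=0$, and $f(\vec m)=u(l)$ whenever
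$g(\vec m,l)=0$.

\paragraph{The system.}
We present System $F$ in Curry style. Its terms are the untyped lambda
terms, with $\beta$-equality $\beq$, and its types are
\[ \rho,\sigma,\tau ::= \alpha \mid \sigma\to\tau \mid \all\alpha\tau\;. \]
We view types as trees, and identify terms, types and formulas up to
renaming of bound variables.

\begin{definition}
  The \emph{left depth} of a position in a type is the number of arrows
  in whose left argument it lies. A type without quantifiers has
  \emph{rank} $0$. The rank of any other type is one more than the
  greatest left depth of its quantifiers.
\end{definition}

So if $k\geq1$, then $\sigma\to\tau$ has rank at most $k$ just in case
$\sigma$ has rank at most $k-1$ and $\tau$ has rank at most $k$.

\paragraph{Contexts and Judgments.}
A context $\Gamma$ assigns types to finitely many term variables. The
judgments $\Gamma\vdash t:\tau$ are derived by the rules
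\begin{gather*}
  \frac{}{\Gamma,x:\tau\vdash x:\tau}
  \qquad
  \frac{\Gamma,x:\sigma\vdash t:\tau}{\Gamma\vdash\abs xt:\sigma\to\tau}
  \qquad
  \frac{\Gamma\vdash t:\sigma\to\tau\quad\Gamma\vdash s:\sigma}{\Gamma\vdash ts:\tau}
  \\[2ex]
  (\forall I)\;\frac{\Gamma\vdash t:\sigma}{\Gamma\vdash t:\all\alpha\sigma}
  \quad(\alpha\text{ not free in }\Gamma)
  \qquad
  (\forall E)\;\frac{\Gamma\vdash t:\all\alpha\sigma}{\Gamma\vdash t:\sigma[\alpha:=\rho]}
\end{gather*}
A derivation \emph{has rank $k$} if all types in its contexts have rank
less than $k$ and all its derived types have rank at most $k$. Our upper
bound uses only the condition on derived types, so the results are the
same if the condition on contexts is dropped.

In an instance of $(\forall E)$ we call $\rho$ the \emph{witness}. The
\emph{level} of the instance is the greatest length of a path from the
root of $\sigma$ to a free occurrence of $\alpha$, and is $0$ if there
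is none. Every arrow and every quantifier on the path is counted.

Contexts can be weakened in the usual way, by renaming generalized type
variables. This changes neither the levels nor the ranks of the types
already present, and we do it without comment.

\paragraph{Statement of the main result.}
The type of natural numbers is
\[ \nat:=\all\alpha{(\alpha\to\alpha)\to\alpha\to\alpha}\;, \]
which has rank $1$. The numeral for $m$ is $\num m:=\abs{vw}{v^mw}$.
A closed term $t$ \emph{represents} $f\colon\N^p\to\N$ if
$\vdash t:\nat^p\to\nat$ and
$t\,\num{m_1}\cdots\num{m_p}\beq\num{f(\vec m)}$ for all $\vec m$. If
the typing has a derivation of rank $k$, then $f$ is
\emph{representable at rank $k$}.

Corollary~\ref{char} below states that, for $n\geq1$, the functions
representable at rank $n+2$ are the provably recursive functions of
$\CA{\Pi^1_n}$. The result on levels is Theorem~\ref{level}.

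\paragraph{Notation.}
We write $\sigma^p\to\tau$ for $\sigma\to\cdots\to\sigma\to\tau$ with
$p$ copies of $\sigma$, and $\num{\vec m}$ for a list of numerals.
Further, $\id:=\abs xx$ and $\suc:=\abs{xvw}{v(xvw)}$. Substitution
always avoids capture.

\section{Completeness}

In this section we turn proofs into terms. The terms will handle numbers
only through an abstract type. So fix a type variable $\nu$ and the
context
\[ \Delta:=\ \zero:\nu,\ \ \nxt:\nu\to\nu,\ \ \iter:\nu\to\nat\;, \]
whose types have rank at most $1$. For a term $r$ let
$r^\flat:=r[\zero,\nxt,\iter:=\num0,\suc,\id]$.

For every set variable $X$ choose a type variable $\alpha_X$, all
distinct and different from $\nu$. We assign to each formula $A$ a type
$A^\circ$:
\begin{align*}
  [P]^\circ&:=\nu &
  (e\in X)^\circ&:=(\alpha_X\to\nu)\to\nu\\
  (A\to B)^\circ&:=A^\circ\to B^\circ &
  (\forall x\,A)^\circ&:=\nu\to A^\circ\\
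  (\forall X\,A)^\circ&:=\all{\alpha_X}{A^\circ}\;.
\end{align*}
Substituting number terms in $A$ does not change $A^\circ$. The
\emph{rank} of a formula is the rank of its type. In particular, a
$\Pi^1_n$ formula has rank $n$.

\begin{definition}
  A class $\K$ of formulas is \emph{admissible} if it contains all
  arithmetical formulas and is closed under subformulas, under
  substitution of number terms for number variables, and under
  substitution of set variables for set variables.
\end{definition}

Both results of this section follow from one main lemma.

\begin{lemma}\label{main}
  Let $\K$ be admissible and let $f\colon\N^p\to\N$ be provably
  recursive in $\CA\K$. Then there are a term $r$ with
  $r^\flat\,\num{\vec m}\beq\num{f(\vec m)}$ for all $\vec m$, and a
  derivation of $\Delta\vdash r:\nu^p\to\nu$, with the following
  properties.
  \begin{enumerate}
  \item[(a)] If $n\geq1$ and all formulas in $\K$ have rank at most $n$,
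    then the derivation has rank $n+2$, and its witnesses have rank at
    most $n$.
  \item[(b)] The rule $(\forall E)$ is applied only to $\nat$, to types
    $B^\circ$ with $B\in\K$, and to types
    $\all\alpha{(\alpha\to\sigma)\to(\sigma\to\alpha)\to\nu}$ with
    $\alpha$ not free in $\sigma$.
  \end{enumerate}
\end{lemma}

We postpone the proof and first draw the consequences.

\begin{theorem}\label{complete}
  Let $n\geq1$. Every provably recursive function of $\CA{\Pi^1_n}$ is
  representable at rank $n+2$, by a derivation whose witnesses have rank
  at most $n$.
\end{theorem}
\begin{proof}
  The formulas of rank at most $n$ form an admissible class that
  contains the $\Pi^1_n$ formulas. Take $r$ from the lemma. By
  abstraction and $(\forall I)$, the closed term
  $\abs{\zero\,\nxt\,\iter}r$ has the type
  \[ \all\nu{\nu\to(\nu\to\nu)\to(\nu\to\nat)\to\nu^p\to\nu} \]
  of rank $2$. Instantiating $\nu$ by $\nat$ gives a type of rank
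  $3\leq n+2$. The typings $\num0:\nat$ and $\suc,\id:\nat\to\nat$ have
  derivations of rank $2$ in which all witnesses are variables. Hence
  \[ t:=(\abs{\zero\,\nxt\,\iter}r)\,\num0\;\suc\;\id \]
  has type $\nat^p\to\nat$ by a derivation as required, and
  $t\beq r^\flat$.
\end{proof}

\begin{theorem}\label{level}
  There is a constant $c$ such that every function representable in
  System $F$ is representable by a derivation in which all instances of
  $(\forall E)$ have level at most $c$.
\end{theorem}
\begin{proof}
  Let $\K_c$ be the class of formulas $A$ such that, for every subtype
  $\all\alpha\sigma$ of $A^\circ$, the free occurrences of $\alpha$ in
  $\sigma$ are at distance at most $c$ from the root of $\sigma$. This
  class is admissible. We claim that there is a $c\geq3$ such that every
  formula is equivalent, in $\ACA$, to one in $\K_c$.

  Every formula is equivalent to a $\Pi^1_j$ formula
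  $\forall X_1\neg\cdots\neg\forall X_j\,A$ for some $j$: take a prenex
  form, code the number quantifiers of the prefix by set quantifiers,
  and insert vacuous quantifiers where needed. Let $E(Y',Y)$ be a fixed
  arithmetical formula saying that $Y=\{x\mid 2x\in Y'\}$. We quantify
  over the iterated joins $Y_1=X_1$ and $Y_{i+1}=Y_i\oplus X_{i+1}$ in
  place of the $X_i$. As all $X_i$ are arithmetical in $Y_j$, we obtain
  an equivalent formula
  \[ \forall Y_1\,\neg\forall Y_2\Bigl(E(Y_2,Y_1)\to\ \cdots\
     \neg\forall Y_j\bigl(E(Y_j,Y_{j-1})\to A'(Y_j)\bigr)\cdots\Bigr)\;, \]
  where $A'$ is arithmetical and contains none of $Y_1,\dots,Y_{j-1}$.

  By the normal form theorem \cite[Lemma V.1.4]{sim09}, $\ACA$ proves
  $\neg A'(Y_j)$ equivalent to a formula
  $\exists F\,\forall l\;B(Y_j[l],F[l])$. Here $F$ ranges over number
  theoretic functions, $Y_j[l]$ and $F[l]$ code the initial segments of
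  length $l$, and $B$ is arithmetical and contains neither $Y_j$ nor
  $F$, though it may contain the parameters. Coding $F$ by its graph, we
  replace $A'(Y_j)$ by
  \[ \forall F\Bigl(\mathrm{Fun}(F)\to\neg\forall l\,\forall v\,\forall w\,
     \bigl(v=Y_j[l]\to w=F[l]\to B(v,w)\bigr)\Bigr)\;. \]
  Now each bound set variable occurs only in fixed formulas, placed at
  fixed positions below its quantifier. These do not depend on $j$ or
  $B$, which proves the claim.

  It follows that $\CA{\K_c}$ proves full comprehension. A function
  representable in System $F$ is provably recursive in second-order
  arithmetic, by Girard's theorem or by Theorem~\ref{sound} below. So
  the lemma applies to it with $\K=\K_c$, and by (b) all instances of
  $(\forall E)$ in the resulting derivation have level at most $c$.
  Substitute $\nat$ for $\nu$ throughout this derivation, which does not
  change any level. Then $(\abs{\zero\,\nxt\,\iter}r)\,\num0\;\suc\;\id$
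  is typed without instantiating $\nu$, and the only new instance of
  $(\forall E)$, in the typing of $\suc$, has level $2$.
\end{proof}

To prove the main lemma we need a proof system whose formulas stay close
to $\K$. Fix an admissible class $\K$, and let $\K^+$ consist of $\K$
and all formulas $A\to B$ and $\forall x\,(A\to B)$ with $A,B\in\K$.

We write $\Phi\vdash_\K A$ for derivability in the following system of
natural deduction. The set $\Phi$ of assumptions is finite, and
\emph{every formula in a derivation must belong to $\K^+$}. There are
the usual rules for assumptions and the introduction and elimination
rules for $\to$, $\forall x$ and $\forall X$, where set quantifiers are
instantiated by set variables only. The axioms are
\begin{align*}
  \text{(A1)}\quad&[P]\to[Q]\to[R]
     &&\text{if $P\wedge Q\to R$ is valid in $\N$,}\\
  \text{(A2)}\quad&\neg[P]\to[\bar P]
     &&\text{where $\bar P$ is the negation of $P$,}\\
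  \text{(A3)}\quad&[e=e']\to e\in X\to e'\in X\;,\\
  \text{(A4)}\quad&0\in X\to\forall x\,(x\in X\to x+1\in X)\to\forall x\,(x\in X)\;.
\end{align*}
Finally there are two rules for formulas $A\in\K$, reductio and
comprehension:
\[ \frac{\Phi,\neg A\vdash_\K\bot}{\Phi\vdash_\K A}
   \qquad\qquad
   \frac{\Phi,\ \forall x\,(x\in X\to A),\ \forall x\,(A\to x\in X)\vdash_\K\bot}
        {\Phi\vdash_\K\bot}\;. \]
In the second rule $X$ must not be free in $\Phi$ or $A$. Weakening is
admissible, as usual. A Henkin construction shows that the restriction
to $\K^+$ loses nothing that we need.

\begin{proposition}\label{henkin}
  If $\CA\K$ refutes a formula $C\in\K$, then $C\vdash_\K\bot$.
\end{proposition}
\begin{proof}
  Call $\Phi$ consistent if $\Phi\nvdash_\K\bot$. Assuming that $\{C\}$
  is consistent, we construct a model of $\CA\K$ and an assignment
  satisfying $C$.

  Enumerate all pairs $(A,x)$ with $A\in\K$ and $x$ a number variable.
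  We build finite consistent sets
  $\{C\}=\Phi_0\subseteq\Phi_1\subseteq\cdots$, doing three things at
  the step for $(A,x)$.
  \begin{enumerate}
  \item Add $A$ if the result is consistent, and add $\neg A$ otherwise.
    If both choices were inconsistent, the current set would derive
    $\neg A$ and, by reductio, also $A$.
  \item If $\neg A$ was added and $A$ is $\forall v\,B$, with $v$ of
    either sort, add $\neg B[v:=w]$ for a fresh variable $w$. If this
    were inconsistent, reductio and generalization would yield $A$.
  \item Add $\forall x\,(x\in X\to A)$ and $\forall x\,(A\to x\in X)$
    for a fresh $X$. The comprehension rule shows that this preserves
    consistency.
  \end{enumerate}
  Let $\Theta$ be the set of formulas in $\K$ that are derivable from
  some $\Phi_j$. Then $\bot\notin\Theta$, and $\neg A$ lies in some
  $\Phi_j$ for every $A\in\K\setminus\Theta$.

  A formula $A\to B$ of $\K$ is in $\Theta$ if and only if
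  $A\notin\Theta$ or $B\in\Theta$. Indeed, if $A\notin\Theta$, then the
  assumption $A$ leads to $\bot$, and to $B$ by reductio; the other
  cases are immediate. By the second step, a formula $\forall v\,B$ of
  $\K$ is in $\Theta$ if and only if all its instances by number terms,
  or by set variables, are.

  By (A1) and (A2), the $P$ with $[P]\in\Theta$ form an ultrafilter in
  the Boolean algebra of all $P$ modulo equivalence in $\N$. In
  particular, they include every valid $P$. So the relation
  $[e=e']\in\Theta$ is a congruence on number terms, and the quotient
  satisfies $P$ exactly if $[P]\in\Theta$. We take this quotient as the
  numbers of the model. Its sets are the sets
  $\{e\mid(e\in X)\in\Theta\}$, which respect the congruence by (A3).
  Let every variable denote itself.

  By induction, a formula of $\K$ holds if and only if it is in
  $\Theta$. Thus $C$ holds, and so do the quantifier-free axioms and, by
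  (A4), the induction axiom. All parameters from the model are denoted
  by terms or set variables. Hence, as $\K$ is closed under
  substitution, it suffices to check comprehension for the pairs $(A,x)$
  of our enumeration. For the variable $X$ of the third step we have
  $(e\in X)\in\Theta$ if and only if $A[x:=e]\in\Theta$, as required.
\end{proof}

Next we check that ordinary arithmetic is available on the abstract
type. For a quantifier-free type $\delta$, instantiating $\iter\,l$ at
$\nu\to\delta\to\delta$ shows that in the context $\Delta$
\[ \rec:=\abs{ahl}{\iter\,l\,\bigl(\abs{vxy}{v\,(\nxt x)\,(hxy)}\bigr)\,(\abs{xy}y)\,\zero\,a} \]
has type $\delta\to(\nu\to\delta\to\delta)\to\nu\to\delta$. For all
terms $a,h$ and all $m$ we have
\[ \rec^\flat\,a\,h\,\num m\ \beq\
   h\,\num{m-1}\,\bigl(\cdots(h\,\num1\,(h\,\num0\,a))\cdots\bigr)\;, \]
which is $a$ for $m=0$. So $\rec$ is a recursor. Consequently, every
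primitive recursive function $u$ has a term $u^*$ of type
$\nu\to\cdots\to\nu$ such that $(u^*)^\flat$ computes $u$ on numerals.

We use number variables also as term variables of type $\nu$. Then every
number term $e$ yields a term $e^*:\nu$ computing its value. Likewise
every $P$ yields a term $P^*:\nu$ whose value is $\num0$ if $P$ is true
and $\num1$ otherwise. We put
\[ \cond_P\,a\,b:=\rec\,a\,(\abs{xy}b)\,P^* \]
with $x,y$ fresh; this selects $a$ if $P$ is true and $b$ otherwise. All
these typings have rank $2$, and apply $(\forall E)$ only to $\nat$,
with quantifier-free witnesses.

We also need a way to pass between the types $A^\circ$ and $\nu$. Every
$A^\circ$ has the form
\[ \all{\vec\alpha_1}{\tau_1\to\all{\vec\alpha_2}{\tau_2\to\cdots\to
   \tau_q\to\all{\vec\alpha_{q+1}}\nu}}\;, \]
where the lists of quantifiers may be empty and $q\geq0$. Choose the
bound variables fresh and distinct, and extend the context by fresh
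variables $y_i:\tau_i$. We call $\vec y$ the \emph{arguments} for $A$.
If $a:A^\circ$, then $a\vec y:\nu$, by instantiating each quantifier
with its own variable. Conversely, if $t:\nu$ in the extended context,
then $\abs{\vec y}t:A^\circ$ in the original one. For $A\in\K$, the
first typing applies $(\forall E)$ only to types $B^\circ$ with
$B\in\K$. Neither typing introduces a type of rank greater than that of
$A$.

Correctness of the extracted terms is verified by realizability. Let $W$
be a set of lambda terms closed under $\beq$. A \emph{valuation} $\eta$
assigns a number to each number variable, and to each set variable a
function from $\N$ to sets of terms.

\begin{definition}
  The set $T_\eta(A)$ of \emph{tests} for $A$, which are lists of terms,
  and the set $|A|_\eta$ of \emph{realizers} of $A$ are defined by
  \begin{align*}
    T_\eta([P])&:=\emptyset\text{ if $P$ is true under $\eta$, and }
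       \{()\}\text{ otherwise,}\\
    T_\eta(e\in X)&:=\{(k)\mid kd\in W\text{ for all }d\in\eta(X)(\eta(e))\}\\
    T_\eta(A\to B)&:=\{(a,\vec b)\mid a\in|A|_\eta,\ \vec b\in T_\eta(B)\}\\
    T_\eta(\forall x\,A)&:=\{(\num m,\vec b)\mid m\in\N,\ \vec b\in T_{\eta[x:=m]}(A)\}\\
    T_\eta(\forall X\,A)&:=\textstyle\bigcup_\xi T_{\eta[X:=\xi]}(A)\\
    |A|_\eta&:=\{t\mid t\vec b\in W\text{ for all }\vec b\in T_\eta(A)\}\;.
  \end{align*}
\end{definition}

The following facts are immediate. A test for $A$ has one entry for each
argument for $A$. The set $|A|_\eta$ is closed under $\beq$. Every term
realizes a true atom $[P]$, while the realizers of a false one, such as
$\bot$, are the elements of $W$. A term $t$ realizes $A\to B$ if and
only if $ta$ realizes $B$ for every realizer $a$ of $A$. It realizes
$\forall x\,A$ if and only if $t\,\num m\in|A|_{\eta[x:=m]}$ for all
$m$, and it realizes $\forall X\,A$ if and only if it realizes $A$ for
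every value of $X$. Finally, substitution in a formula corresponds to
the matching change of the valuation.

\begin{proposition}\label{extract}
  Let $A_1,\dots,A_j\vdash_\K A$, and let $\vec x$ be the number
  variables free in this judgment. Then there is a term $r$ with a
  derivation of
  \[ \Delta,\ \vec x:\nu,\ h_1:A_1^\circ,\dots,h_j:A_j^\circ\ \vdash\ r:A^\circ \]
  that satisfies (a) and (b) of Lemma~\ref{main}, such that for all $W$,
  all $\eta$ and all $a_i\in|A_i|_\eta$,
  \[ r^\flat[\vec x:=\num{\eta(\vec x)},\ \vec h:=\vec a]\ \in\ |A|_\eta\;. \]
\end{proposition}
\begin{proof}
  Induction on the derivation. When speaking of realizers we leave the
  displayed substitution implicit. When speaking of ranks we assume the
  hypothesis of (a), so that formulas in $\K^+$ have rank at most $n+1$.
  A number variable may be free in a premise of a rule without being
  free in the conclusion or being its eigenvariable. We give such a
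  variable the value $0$ and substitute $\zero$ for it in the term.

  An assumption $A_i$ is realized by $h_i$. The rules for $\to$ become
  abstraction and application. Introduction of $\forall x$ becomes
  abstraction of $x$, and its elimination at $e$ becomes application to
  $e^*$. The rules for $\forall X$ leave the term unchanged and become
  $(\forall I)$, and $(\forall E)$ with a variable as witness. Here the
  quantified formula is in $\K$, since it is in $\K^+$. In all these
  cases the claims follow from the facts listed above.

  The axioms have quantifier-free types, and we use the terms
  \begin{align*}
    \text{(A1)}\quad&\abs{ab}{\cond_P\,b\,a} &
    \text{(A2)}\quad&\abs k{k\,\zero}\\
    \text{(A3)}\quad&\abs{abk}{\cond_{e=e'}\,(bk)\,a} &
    \text{(A4)}\quad&\rec\;.
  \end{align*}
  A test $(a,b)$ for (A1) exists only if $R$ is false. Then either $P$
  is false and $a\in W$, or $P$ is true, $Q$ is false and $b\in W$. A
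  test $(k)$ for (A2) exists only if $P$ is true. Then $\zero$ realizes
  $[P]$, so $k\,\zero\in W$. Given a test $(a,b,k)$ for (A3), either
  $e=e'$ is false and $a\in W$, or it is true, $(k)$ is a test for
  $e\in X$, and $bk\in W$. For (A4), let $a$ and $h$ realize the two
  premises. By induction on $m$, the term $\rec\,a\,h\,\num m$ realizes
  $m\in X$.

  Concerning reductio, the induction hypothesis gives a term $r_0:\nu$
  with an additional variable $h:A^\circ\to\nu$. With $\vec y$ the
  arguments for $A$, put
  \[ r:=\abs{\vec y}{(\abs h{r_0})\,(\abs a{a\vec y})}\;:\;A^\circ\;. \]
  As $A\in\K$, the type of $h$ has rank at most $n+1$, and that of
  $\abs h{r_0}$ has rank at most $n+2$. If $\vec b$ is a test for $A$,
  then $\abs a{a\vec b}$ realizes $\neg A$. So $r\vec b\in W$ by the
  induction hypothesis.

  Concerning comprehension, write $\alpha$ for $\alpha_X$. The induction
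  hypothesis gives a term $r_0:\nu$ with two additional variables
  \[ h:\nu\to((\alpha\to\nu)\to\nu)\to A^\circ\;,\qquad
     h':\nu\to A^\circ\to(\alpha\to\nu)\to\nu\;. \]
  Extend the context of the conclusion by $\get:\alpha\to A^\circ$ and
  $\wrap:A^\circ\to\alpha$, and let $\vec y$ be the arguments for $A$.
  Then
  \[ H:=\abs{xb\vec y}{b\,(\abs d{\get\,d\,\vec y})}\;,\qquad
     H':=\abs{xak}{k\,(\wrap\,a)} \]
  have the types of $h$ and $h'$, respectively. The variable $\alpha$ is
  free neither in $A^\circ$ nor in the context of the conclusion. So we
  obtain
  \[ M:=\abs{\get\;\wrap}{(\abs{hh'}{r_0})\,H\,H'}\;:\;
     \all\alpha{(\alpha\to A^\circ)\to(A^\circ\to\alpha)\to\nu}\;. \]
  We instantiate $\alpha$ by $A^\circ$ and put $r:=M\,\id\;\id$, of type
  $\nu$. The variables $h,h',\get,\wrap$ have types of rank at most
  $n+1$, and the witness has rank at most $n$. The instantiated type
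  \[ (A^\circ\to A^\circ)\to(A^\circ\to A^\circ)\to\nu \]
  has rank at most $n+2$. Hence (a) and (b) are preserved.

  To see that $r$ realizes $\bot$, give $X$ the value
  $m\mapsto|A|_{\eta[x:=m]}$. This affects neither $A$ nor the other
  assumptions. Replace $\get$ and $\wrap$ by $\id$ in $H$ and $H'$. If
  $\vec b$ is a test for $A[x:=m]$, then $(\abs d{d\vec b})$ is a test
  for $m\in X$. So $H$ realizes $\forall x\,(x\in X\to A)$. If $a$
  realizes $A[x:=m]$ and $(k)$ is a test for $m\in X$, then $ka\in W$.
  So $H'$ realizes $\forall x\,(A\to x\in X)$. Now $r\in W$ follows from
  the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
  Choose primitive recursive $g$ and $u$ for $f$ as in Section~2. Then
  $\CA\K$ refutes the arithmetical formula
  \[ C:=\forall y\,[g(\vec x,y)\neq0]\;, \]
  whose type is $\nu\to\nu$. By Propositions~\ref{henkin}
  and~\ref{extract} we get a term $r_0$ with
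  $\Delta,\vec x:\nu,h:\nu\to\nu\vdash r_0:\nu$. Put
  \[ r:=\abs{\vec x}{u^*\bigl((\abs h{r_0})\,\id\bigr)}\;. \]
  Its typing satisfies (a) and (b).

  Given $\vec m$, let $\eta(\vec x)=\vec m$, and let $W$ be the set of
  terms $\beta$-equal to a numeral $\num l$ with $g(\vec m,l)=0$. The
  tests for $C$ are the lists $(\num l)$ with $g(\vec m,l)=0$, so $\id$
  realizes $C$. Hence $r_0^\flat[\vec x:=\num{\vec m},h:=\id]$ is
  $\beta$-equal to such a numeral $\num l$, and
  $r^\flat\,\num{\vec m}\beq\num{u(l)}=\num{f(\vec m)}$.
\end{proof}

\section{Soundness}

For the converse we fix $n\geq1$ and interpret types as classes of terms
inside $\CA{\Pi^1_n}$. Terms are coded by numbers, so that $\beq$ is a
$\Sigma^0_1$ relation. Inductions on types and on derivations take place
outside the theory.

For every type variable $\alpha$ choose a set variable $X_\alpha$. We
define a formula $t\Vdash\tau$, with the free number variable $t$, by
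\begin{align*}
  t\Vdash\alpha\ &:\equiv\ \exists s\,(s\beq t\wedge s\in X_\alpha)\\
  t\Vdash\sigma\to\tau\ &:\equiv\ \forall s\,(s\Vdash\sigma\to ts\Vdash\tau)\\
  t\Vdash\all\alpha\tau\ &:\equiv\ \forall X_\alpha\,(t\Vdash\tau)\;.
\end{align*}
By induction on $\tau$, the class of $t$ with $t\Vdash\tau$ is provably
closed under $\beq$. The rank of $\tau$ bounds its complexity.

\begin{proposition}\label{complexity}
  If $\tau$ has rank $0$, then $t\Vdash\tau$ is arithmetical. If $\tau$
  has rank at most $k$, where $k\geq1$, then $t\Vdash\tau$ is equivalent
  in $\ACA$ to a $\Pi^1_k$ formula.
\end{proposition}
\begin{proof}
  The first claim is clear. The second follows by induction on $\tau$,
  for all $k$ at once. Variables and quantifiers are immediate. If
  $\sigma\to\tau$ has rank at most $k$, then $\sigma$ has rank at most
  $k-1$. So we may write $s\Vdash\sigma$ as a $\Pi^1_{k-1}$ formula $A$,
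  and $ts\Vdash\tau$ as $\forall Y\,B$ with $B$ in $\Sigma^1_{k-1}$;
  here the index $0$ means arithmetical. Then $t\Vdash\sigma\to\tau$ is
  equivalent to $\forall s\,\forall Y\,(\neg A\vee B)$. The disjunction
  is $\Sigma^1_{k-1}$, and the two universal quantifiers contract to
  one. No choice principle is needed, since the number quantifier is
  universal and in front.
\end{proof}

Thus $\Pi^1_n$ comprehension justifies witnesses of rank at most $n$. A
derivation of rank $n+2$ can contain larger witnesses, but only in
special positions.

\begin{definition}
  A type variable is \emph{shallow} in $\sigma$ if all its free
  occurrences in $\sigma$ have left depth at most $1$. A derivation is
  \emph{$n$-tame} if, whenever it instantiates a type
  $\all\alpha\sigma$, the witness has rank at most $n$ or $\alpha$ is
  shallow in $\sigma$.
\end{definition}

\begin{proposition}\label{tame}
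  Every derivation of rank $n+2$ is $n$-tame.
\end{proposition}
\begin{proof}
  Suppose that $\alpha$ occurs free in $\sigma$ at left depth at least
  $2$, and that $\rho$ has rank greater than $n$. Then $\rho$ has a
  quantifier at left depth at least $n$. So $\sigma[\alpha:=\rho]$ has
  one at left depth at least $n+2$, and its rank exceeds $n+2$.
\end{proof}

The next lemma shows that a shallow variable can be instantiated by any
type at all. The reason is that a class closed under $\beq$ is an
intersection of complements of single $\beta$-equivalence classes, and
these complements are arithmetical.

\begin{lemma}[Shallow instantiation]\label{shallow}
  If $\alpha$ is shallow in $\sigma$, then for every type $\rho$ the
  theory $\ACA$ proves that $t\Vdash\all\alpha\sigma$ implies
  $t\Vdash\sigma[\alpha:=\rho]$.
\end{lemma}
\begin{proof}
  We may assume that neither $\alpha$ nor any bound variable of $\sigma$
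  is free in $\rho$. Write $t\Vdash_X\tau$ for $t\Vdash\tau$ with $X$ in
  place of $X_\alpha$, and call a set $X$ \emph{large} if it contains
  every $s$ with $s\Vdash\rho$. The set of all terms is large.

  First, let all free occurrences of $\alpha$ in $\tau$ have left depth
  $0$, so that $\alpha$ can occur only as the final target of $\tau$.
  An immediate induction on $\tau$ shows
  \begin{equation}\label{mono}
    s\Vdash\tau[\alpha:=\rho]\ \text{ implies }\ s\Vdash_X\tau
    \text{ for all large $X$.}
  \end{equation}
  Now we prove the following strengthening of the lemma by induction on
  $\sigma$:
  \[ \text{if $t\Vdash_X\sigma$ for all large $X$, then }
     t\Vdash\sigma[\alpha:=\rho]\;. \]

  If $\sigma$ is a variable other than $\alpha$, take for $X$ the set of
  all terms. If $\sigma$ is $\alpha$, suppose that $t\nVdash\rho$. The
  set $X:=\{s\mid s\neq_\beta t\}$ exists by arithmetical comprehension.
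  It is large, because the class of $s$ with $s\Vdash\rho$ is closed
  under $\beq$. But $t\nVdash_X\alpha$, contrary to the assumption.

  If $\sigma$ is $\tau\to\sigma'$, then $\alpha$ is shallow in $\sigma'$
  and occurs in $\tau$ only at left depth $0$. Let
  $s\Vdash\tau[\alpha:=\rho]$. For every large $X$ we have
  $s\Vdash_X\tau$ by \eqref{mono}, and therefore $ts\Vdash_X\sigma'$.
  The induction hypothesis gives $ts\Vdash\sigma'[\alpha:=\rho]$.

  If $\sigma$ is $\all\gamma{\sigma'}$, fix a value for $X_\gamma$. This
  does not affect which sets are large, so the induction hypothesis for
  $\sigma'$ applies.
\end{proof}

\begin{lemma}\label{adequate}
  If $x_1:\sigma_1,\dots,x_j:\sigma_j\vdash t:\tau$ has an $n$-tame
  derivation, then $\CA{\Pi^1_n}$ proves the universal closure of
  \[ s_1\Vdash\sigma_1\wedge\dots\wedge s_j\Vdash\sigma_j\ \to\
     t[\vec x:=\vec s]\Vdash\tau\;. \]
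\end{lemma}
\begin{proof}
  Induction on the derivation. Variables and application are immediate,
  and abstraction follows from closure under $\beq$. For $(\forall I)$
  we generalize over $X_\alpha$, which is not free in the hypotheses.

  Consider an instance of $(\forall E)$ that leads from
  $\all\alpha\sigma$ to $\sigma[\alpha:=\rho]$. If $\alpha$ is shallow
  in $\sigma$, apply Lemma~\ref{shallow}. Otherwise $\rho$ has rank at
  most $n$, and $X:=\{s\mid s\Vdash\rho\}$ exists by
  Proposition~\ref{complexity}. As $X$ is closed under $\beq$, the
  formula $s\Vdash_X\alpha$ is equivalent to $s\Vdash\rho$. Hence
  $s\Vdash_X\sigma$ is equivalent to $s\Vdash\sigma[\alpha:=\rho]$, and
  it suffices to instantiate $X_\alpha$ by $X$.
\end{proof}

\begin{theorem}\label{sound}
  If $t$ represents $f\colon\N^p\to\N$ and $\vdash t:\nat^p\to\nat$ has
  an $n$-tame derivation, then $f$ is provably recursive in
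  $\CA{\Pi^1_n}$.
\end{theorem}
\begin{proof}
  We argue in $\CA{\Pi^1_n}$. If $a\Vdash\alpha\to\alpha$ and
  $b\Vdash\alpha$, then $a^mb\Vdash\alpha$ for all $m$, by arithmetical
  induction. Hence $\num m\Vdash\nat$ for all $m$, and
  Lemma~\ref{adequate} gives $t\,\num{\vec m}\Vdash\nat$ for all
  $\vec m$.

  Fix distinct term variables $v,w$ and take
  $X_\alpha:=\{v^lw\mid l\in\N\}$. Then $v\Vdash\alpha\to\alpha$ and
  $w\Vdash\alpha$, so $t\,\num{\vec m}\,v\,w\Vdash\alpha$. We have thus
  proved
  \[ \forall\vec m\,\exists l\ \bigl(t\,\num{\vec m}\,v\,w\beq v^lw\bigr)\;. \]
  The formula in parentheses is $\Sigma^0_1$. Since $t$ represents $f$,
  the Church--Rosser theorem shows that it defines the graph of $f$.
\end{proof}

Combining this with Theorem~\ref{complete} and Proposition~\ref{tame},
we arrive at the characterization.

\begin{corollary}\label{char}
  For $n\geq1$ and $f\colon\N^p\to\N$ the following are equivalent.
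  \begin{enumerate}
  \item $f$ is representable at rank $n+2$.
  \item $f$ is representable by a derivation whose witnesses have rank
    at most $n$.
  \item $f$ is provably recursive in $\CA{\Pi^1_n}$.
  \end{enumerate}
\end{corollary}

\begin{corollary}
  For every $k\geq3$, some function is representable at rank $k+1$ but
  not at rank $k$. In particular, no finite rank represents all
  functions of System $F$.
\end{corollary}
\begin{proof}
  Let $n=k-2$. The theory $\CA{\Pi^1_{n+1}}$ proves that there is a
  countable coded $\beta$-model of $\CA{\Pi^1_n}$
  \cite[Section VII.7]{sim09}. It therefore proves that all $\Pi^0_2$
  theorems of $\CA{\Pi^1_n}$ are true.

  Suppose that $m$ codes primitive recursive functions $g,u$ together
  with a proof of $\forall x\,\exists y\;g(x,y)=0$ in $\CA{\Pi^1_n}$.
  Then put $d(m):=u(l)+1$, for the least $l$ with $g(m,l)=0$. For all
  other $m$ put $d(m):=0$. The function $d$ is provably recursive in
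  $\CA{\Pi^1_{n+1}}$, and it differs from every unary function that is
  provably recursive in $\CA{\Pi^1_n}$. Now apply Corollary~\ref{char}.
\end{proof}

Note that strictness depends on the absence of type operators. In
$F_\omega$ every representable function is representable at rank three,
by the familiar device of wrapping polymorphic types in a constructor
\cite{ol96,jon97}. Replace each of the finitely many quantifiers
$\forall_\kappa$ of a derivation by a new variable $G$ of kind
$(\kappa\to\ast)\to\ast$. Simulate its introduction and elimination by
applying new term variables
\[ \wrap:\all F{(\all\alpha{F\alpha})\to GF}\;,\qquad
   \get:\all F{GF\to\all\alpha{F\alpha}}\;, \]
and use the same variables to convert the inputs from $\nat$ and the
output to $\nat$. Their types have rank at most two, and still do when
$G$ is instantiated by $\forall_\kappa$. So we can abstract them,
generalize over the variables $G$, instantiate these by the quantifiers,
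and apply the result to identities, all at rank three. The term obtained
represents the original function.

\begin{thebibliography}{99}

\bibitem{aeh08}
K.~Aehlig.
\newblock Parameter-free polymorphic types.
\newblock {\em Annals of Pure and Applied Logic}, 156(1):3--12, 2008.

\bibitem{ac01}
T.~Altenkirch and T.~Coquand.
\newblock A finitary subsystem of the polymorphic $\lambda$-calculus.
\newblock In {\em Typed Lambda Calculi and Applications}, LNCS 2044,
  pages 22--28. Springer, 2001.

\bibitem{arai18}
T.~Arai.
\newblock Cut-eliminability in second order logic calculi.
\newblock {\em Annals of the Japan Association for Philosophy of
  Science}, 27:45--60, 2018.

\bibitem{bfps81}
W.~Buchholz, S.~Feferman, W.~Pohlers, and W.~Sieg.
\newblock {\em Iterated Inductive Definitions and Subsystems of
  Analysis}.
\newblock Lecture Notes in Mathematics 897. Springer, 1981.

\bibitem{fer06}
F.~Ferreira.
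\newblock Comments on predicative logic.
\newblock {\em Journal of Philosophical Logic}, 35:1--8, 2006.

\bibitem{fri78}
H.~Friedman.
\newblock Classically and intuitionistically provably recursive
  functions.
\newblock In {\em Higher Set Theory}, Lecture Notes in Mathematics 669,
  pages 21--27. Springer, 1978.

\bibitem{grdr94}
P.~Giannini and S.~Ronchi Della Rocca.
\newblock A type inference algorithm for a stratified polymorphic type
  discipline.
\newblock {\em Information and Computation}, 109:115--173, 1994.

\bibitem{gir72}
J.-Y. Girard.
\newblock {\em Interpr\'etation fonctionnelle et \'elimination des
  coupures de l'arithm\'etique d'ordre sup\'erieur}.
\newblock Th\`ese d'\'Etat, Universit\'e Paris VII, 1972.

\bibitem{jon97}
M.~P. Jones.
\newblock First-class polymorphism with type inference.
\newblock In {\em Principles of Programming Languages}, pages 483--496.
  ACM, 1997.

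\bibitem{kmtw99}
A.~J. Kfoury, H.~G. Mairson, F.~A. Turbak, and J.~B. Wells.
\newblock Relating typability and expressiveness in finite-rank
  intersection type systems.
\newblock In {\em International Conference on Functional Programming},
  pages 90--101. ACM, 1999.

\bibitem{kt92}
A.~J. Kfoury and J.~Tiuryn.
\newblock Type reconstruction in finite rank fragments of the
  second-order $\lambda$-calculus.
\newblock {\em Information and Computation}, 98(2):228--257, 1992.

\bibitem{kw94}
A.~J. Kfoury and J.~B. Wells.
\newblock A direct algorithm for type inference in the rank-2 fragment
  of the second-order $\lambda$-calculus.
\newblock In {\em LISP and Functional Programming}, pages 196--207. ACM,
  1994.

\bibitem{kri09}
J.-L. Krivine.
\newblock Realizability in classical logic.
\newblock {\em Panoramas et Synth\`eses}, 27:197--229, 2009.

\bibitem{leiv83}
D.~Leivant.
\newblock Polymorphic type inference.
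\newblock In {\em Principles of Programming Languages}, pages 88--98.
  ACM, 1983.

\bibitem{leiv91}
D.~Leivant.
\newblock Finitely stratified polymorphism.
\newblock {\em Information and Computation}, 93:93--113, 1991.

\bibitem{mp88}
J.~C. Mitchell and G.~D. Plotkin.
\newblock Abstract types have existential type.
\newblock {\em ACM Transactions on Programming Languages and Systems},
  10(3):470--502, 1988.

\bibitem{ol96}
M.~Odersky and K.~L\"aufer.
\newblock Putting type annotations to work.
\newblock In {\em Principles of Programming Languages}, pages 54--67.
  ACM, 1996.

\bibitem{rey74}
J.~C. Reynolds.
\newblock Towards a theory of type structure.
\newblock In {\em Programming Symposium}, LNCS 19, pages 408--425.
  Springer, 1974.

\bibitem{sim09}
S.~G. Simpson.
\newblock {\em Subsystems of Second Order Arithmetic}.
\newblock Cambridge University Press, second edition, 2009.

\bibitem{terui}
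K.~Terui.
\newblock MacNeille completion and Buchholz' Omega rule for
  parameter-free second order logics.
\newblock arXiv:1804.11066, 2018.

\bibitem{tlca}
The TLCA list of open problems.
\newblock \texttt{https://tlca.di.unito.it/opltlca/}.

\end{thebibliography}
\end{document}
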